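# Univalent polynomials of large degree and an extremal problem for entire functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the leading finite-degree corrections to the Koebe one-quarter theorem and to the Bieberbach bounds for univalent polynomials with complex coefficients. All of them are governed by one constant $\Lambda$, the minimal energy in a class of entire functions univalent in a half-plane. For real coefficients the corresponding constant is $4\pi^2$. We prove that $\Lambda<4\pi^2$, so the Koebe radius conjectured by Dmitrishin, Dyakonov and Stokolos is incorrect already in its first correction term.

**Contents.** 1. Introduction. 2. Univalent functions and the energy of the omitted set. 3. From polynomials to entire functions. 4. From entire functions to polynomials. 5. Complex coefficients versus real ones. 6. Conclusion.

## 1 Introduction

Many extremal problems in the class $S$ of functions $f(z)=z+a_2z^2+\dots$ univalent in the unit disk $\mathbb D$ are solved by the Koebe function $K(z)=z/(1-z)^2$. The best known results of this kind are that $f(\mathbb D)$ contains the disk $|w|<1/4$ and that $|a_k|\le k$ [1, 2]. Both problems become much harder in the class $\mathcal U_N\subset S$ of polynomials of degree at most $N$. Here one asks for
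$$
\rho(N)=\min_{p\in\mathcal U_N}\ \min_{|z|=1}|p(z)|,\qquad A_k(N)=\max_{p\in\mathcal U_N}|a_k|.
$$
The coefficient problem was studied by Suffridge [4]. The problem of the Koebe radius $\rho(N)$ was posed by Dimitrov [6].

Most of what is known concerns real coefficients. In that case Rogosinski and Szegő [5] proved that
$$
|a_2|\le 2\cos\frac{2\pi}{N+3}\qquad (N\text{ odd}),\tag{1.1}
$$
and the Koebe radius is [8, 10, 12]
$$
\frac14\sec^2\frac{\pi}{N+2}=\frac14+\frac{4\pi^2}{16N^2}+O(N^{-3}).\tag{1.2}
$$
Dmitrishin, Dyakonov and Stokolos [7] conjectured that (1.2) also equals $\rho(N)$. Complex cubics were recently treated in [11]. In [12] it was shown that the extremal polynomials are non-real for every $N\ge3$, so the conjecture fails as an exact formula. As far as we know, it remained open whether $N^2(\rho(N)-1/4)$ has a limit, and whether (1.2) predicts it correctly. The same questions arise for $A_k(N)$.

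Our first goal is to prove that all these limits exist and come from a single variational problem. The second is to show that they differ from their real counterparts. The results are summarized below.

**The problem in the half-plane.** Let $\mathbb H=\{\operatorname{Re}s>0\}$. Suppose that $g$ is univalent and has no zeros in $\mathbb H$. A branch $G=g^{-1/2}$ maps $\mathbb H$ onto a domain $\Omega$ disjoint from $-\Omega$. We define its energy by
$$
\mathcal E(G)=\frac2\pi\iint_{\mathbb H}|G'(s)-1|^2d^2s+\frac1\pi\operatorname{Area}\bigl(\mathbb C\setminus(\Omega\cup-\Omega)\bigr).\tag{1.3}
$$
We call $G$ *admissible* if $\mathcal E(G)<\infty$ and $g$ is an entire function with $|g(s)|\le C\max(1,e^{-\operatorname{Re}s})$. Set
$$
\Lambda=\inf\{\mathcal E(G):\ G\text{ admissible}\}.\tag{1.4}
$$

**The large $N$ asymptotics.** Our main result is the following. *The infimum (1.4) is attained, and for every fixed $k\ge2$*
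$$
A_k(N)=k-\frac{k(k^2-1)}6\,\frac{\Lambda}{N^2}+o(N^{-2}),\qquad
\rho(N)=\frac14+\frac{\Lambda}{16N^2}+o(N^{-2}).\tag{1.5}
$$
In Section 3 we magnify a nearly extremal polynomial near its point of maximum modulus and obtain an admissible map. In Section 4 we turn any admissible map into univalent polynomials of all large degrees. This direction is more delicate, because $\Omega$ and $-\Omega$ may interlock along their whole length, and only an arbitrarily small area can be spent on separating them.

**The role of complex coefficients.** In Section 5 we prove that
$$
8\le\Lambda<4\pi^2,\tag{1.6}
$$
*whereas for real coefficients (1.5) holds with $4\pi^2$ in place of $\Lambda$.* Thus (1.2) exceeds $\rho(N)$ by a positive fraction of the correction term. Also, for each $k\ge2$ and all large $N$, no polynomial maximizing $|a_k|$ is a rotation of a real one. We do not obtain $\Lambda$ in closed form.

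## 2 Univalent functions and the energy of the omitted set

This section collects the classical results we need and relates them to the energy. We write $B_k=k(k^2-1)/6$, so that $K^2=\sum B_kz^k$. The letters $C,c$ denote positive constants.

### 2.1 Classical inequalities

The following facts can be found in [1]. If $f\in S$, then $|f(z)|\le K(|z|)$, and every value $w$ omitted by $f$ satisfies
$$
1/|w|\le 2+|a_2|.\tag{2.1}
$$
Goluzin's inequality states that
$$
\Bigl|\frac1{f(z_1)}-\frac1{f(z_2)}\Bigr|\ge(1-r^2)\Bigl|\frac1{z_1}-\frac1{z_2}\Bigr|,\qquad |z_1|=|z_2|=r<1.\tag{2.2}
$$
If $F$ is univalent in the disk of radius $r$ centered at $s$, then
$$
|F''(s)/F'(s)|\le4/r.\tag{2.3}
$$

### 2.2 A consequence of de Branges' theorem

Let $f(z,t)=e^tz\exp\sum_j c_j(t)z^j$ be a Loewner chain with $f(\cdot,0)=f$. De Branges proved [2, 3] that
$$
\varphi(t)=\sum_{j=1}^{k-1}\Bigl(j|c_j(t)|^2-\frac4j\Bigr)\tau_j(t)
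$$
is nondecreasing. His weights $\tau_j$ are explicit polynomials in $e^{-t}$, with
$$
\tau_j(0)=k-j,\qquad \tau_j(t)=O(e^{-jt}),\qquad \tau_1(t)=B_ke^{-t}+O(e^{-2t}).
$$
The Lebedev–Milin inequality gives $|a_k|\le k\,e^{\varphi(0)/4k}$.

Now let $F(z)=e^t(z+\alpha z^2+\dots)$ be univalent, with $F(\mathbb D)\supset f(\mathbb D)$. The functions $f$ and $F$ can be joined by a Loewner chain. Since the $c_j(t)$ are uniformly bounded, we obtain
$$
k-|a_k|\ge B_ke^{-t}\bigl(1-|\alpha|^2/4\bigr)-C_ke^{-2t}.\tag{2.4}
$$

For $p\in\mathcal U_N$ consider the odd univalent function $\Phi(z)=Np(z^2)^{-1/2}$. Let $E=-E$ be a nondegenerate continuum containing $0$ and disjoint from $\Phi(\mathbb D)$. After a rotation of the $w$-plane, the conformal map of $|\zeta|>1$ onto the exterior of $E$ can be written as
$$
w(\zeta)=\ell\Bigl(\zeta-\frac b\zeta+\sum_{j\ge3}b_j\zeta^{-j}\Bigr),\qquad \ell>0,\quad 0\le b\le1.\tag{2.5}
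$$
Up to rotations, we may take $F(z^2)=N^2/w(1/z)^2$ in (2.4). Then $e^t=N^2/\ell^2$ and $|\alpha|=2b$, so
$$
\ell^2(1-b^2)\le\frac{N^2(k-|a_k|)}{B_k}+C_k\frac{\ell^4}{N^2}.\tag{2.6}
$$

Put $U_E=\ell\operatorname{Re}(\zeta-1/\zeta)$ in the exterior of $E$, and $U_E=0$ elsewhere. This function of $w$ is odd, continuous and belongs to $H^1_{\rm loc}$. We have
$$
\frac1\pi\iint_{\mathbb C}|\nabla(\operatorname{Re}w-U_E)|^2=2\ell^2(1-b).\tag{2.7}
$$
Indeed, the exterior contributes $\ell^2\bigl((1-b)^2+\sum j|b_j|^2\bigr)$. By the area formula, the rest contributes $\ell^2\bigl(1-b^2-\sum j|b_j|^2\bigr)$.

### 2.3 The energy as a Dirichlet integral

Let $G$ be as in (1.3), not necessarily admissible, with $G(s)\to\infty$ as $s\to\infty$. Let $U$ be the odd function equal to $\operatorname{Re}G^{-1}$ in $\Omega$ and to zero outside $\Omega\cup-\Omega$. It is continuous and belongs to $H^1_{\rm loc}$. By conformal invariance,
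$$
\mathcal E(G)=\frac1\pi\iint_{\mathbb C}|\nabla V|^2,\qquad V=\operatorname{Re}w-U.\tag{2.8}
$$

*If $G(s)=s+\kappa/s+O(s^{-2})$ uniformly as $s\to\infty$ in $\mathbb H$, then*
$$
\mathcal E(G)=2\operatorname{Re}\kappa.\tag{2.9}
$$
To check this, integrate $|\nabla V|^2=1-2\partial_xU+|\nabla U|^2$ over $|w|<R$. In $\Omega$ we have $U=\operatorname{Re}(w-\kappa/w)+O(w^{-2})$, so the divergence theorem gives $\iint\partial_xU=\pi(R^2-\operatorname{Re}\kappa)+o(1)$. Also
$$
|G(re^{i\vartheta})|^2=r^2+2\operatorname{Re}(\kappa e^{-2i\vartheta})+O(1/r),
$$
so $\iint|\nabla U|^2=2\operatorname{Area}\{|G|<R\}=\pi R^2+o(1)$. Formula (2.9) follows.

We will also use Wirtinger's inequality on circles. For every odd $\phi\in H^1_{\rm loc}$ it gives
$$
\iint\phi^2|w|^{-2}\le\iint|\nabla\phi|^2.\tag{2.10}
$$

### 2.4 Example: the real extremal curve

Put $s=-2\pi ix$, so that $\mathbb H$ becomes the upper half of the $x$-plane. With $\epsilon(x)=(e^{2\pi ix}-1)/(i\pi x)$, define
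$$
\gamma_0=\frac{\epsilon(x)}{(1-x^2)(4-x^2)},\qquad
\gamma_j=\frac1{j^2-x^2}+\frac{j^2\epsilon(x)}{(j^2-x^2)^2},\quad j=1,2.\tag{2.11}
$$
All poles cancel. These functions are therefore entire, and they have the growth required for admissibility. The function $\gamma_1$ is the scaling limit of the real extremal polynomials for (1.2), as one sees from the boundary formula in [9].

On the real line write $\gamma_j=X_j+iY_j$. The $X_j$ are even, the $Y_j$ are odd, and $\gamma_j'=O(|x|^{-3})$. We need two properties of the curve $\gamma_1$.

First, differentiation gives
$$
\frac{x(x^2-1)^2}2X_1'=x^2+\cos2\pi x-\frac{\sin2\pi x}{2\pi x}\Bigl(1+\frac{4x^2}{x^2-1}\Bigr).
$$
For $x\ge3/2$ the right hand side is at least $x^2-1-8.2/(3\pi)>x^2/7$. Hence
$$
X_1'(x)\ge cx^{-3},\qquad x\ge3/2.\tag{2.12}
$$

Second, *$\gamma_1$ is a regular simple arc on $[-7/4,7/4]$, and the set $\gamma_1([-3/2,3/2])$ is at a positive distance from $\gamma_1(\{|x|\ge7/4\})\cup\{0\}$.* Indeed, $\gamma_1(0)=3$, $Y_1'(0)=2\pi$, and $Y_1>0$ on $(0,2)$. Using the partial fraction expansion of $\cot\pi x$, we find
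$$
\frac{X_1}{Y_1}=\frac{\pi x(1-x^2)+\sin2\pi x}{2\sin^2\pi x},\qquad
\Bigl(\frac{X_1}{Y_1}\Bigr)'=-\frac{\pi(1-x^2)}{2\sin^2\pi x}\Bigl(3-\sum_{j\ge2}\frac{4x^2}{j^2-x^2}\Bigr).
$$
The last bracket decreases on $(0,2)$ and has a simple zero at $x=1$. So the derivative is negative on all of $(0,2)$. Thus $\arg\gamma_1$ increases from $-\pi$ to $\pi$ on $(-2,2)$, with positive derivative. Finally, $X_1/Y_1=-15\pi/16>-3$ at $x=3/2$, while $X_1\le-8|Y_1|$ for $|x|\ge2$. This proves the second property.

## 3 From polynomials to entire functions

Fix $k\ge2$. Suppose that $p_N\in\mathcal U_N$ and that $N^2(k-|a_k|)/B_k\to\lambda<\infty$ along a sequence of degrees. We show that *there is an admissible map of energy at most $\lambda$.* We pass to subsequences without comment.

### 3.1 The scaling limit

Rotate $p_N$ so that its maximum modulus on $\overline{\mathbb D}$ is attained at $z=1$. With $\Phi(z)=Np_N(z^2)^{-1/2}$, set
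$$
G_N(s)=\Phi(e^{-s/2N}),\qquad g_N(s)=G_N(s)^{-2}=N^{-2}p_N(e^{-s/N}).
$$
The growth theorem and the maximum principle for $p_N(z)/z^N$ give
$$
|g_N(s)|\le(\operatorname{Re}s)^{-2}\ \text{ in }\mathbb H,\qquad |g_N(s)|\le e^{1-\operatorname{Re}s}\ \text{ for }\operatorname{Re}s\le1.\tag{3.1}
$$
Hence $g_N$ converges locally uniformly to an entire function $g$ with the same bounds.

Apply (2.6) to the disk of radius $\min(|G_N(0)|,N^{1/4})$. It shows that $G_N(0)$ is bounded, so $g(0)\ne0$. Since $g(+\infty)=0$, the limit is nonconstant. By Hurwitz's theorem it is univalent and has no zeros in $\mathbb H$.

Next we note that
$$
g_N(s_N)\to0\quad\text{whenever}\quad s_N\to\infty,\quad \operatorname{Re}s_N\ge0,\quad |\operatorname{Im}s_N|\le\pi N.\tag{3.2}
$$
By (3.1) we may assume that $\operatorname{Re}s_N$ is bounded. Inequality (2.2) gives $|1/g_N(1+iy)-1/g_N(1)|\ge c|y|$ for $|y|\le\pi N$. So every limit of the translates $g_N(s+i\operatorname{Im}s_N)$ vanishes on the line $\operatorname{Re}s=1$, and hence everywhere. This proves (3.2). In particular, $g\to0$ at infinity in $\overline{\mathbb H}$.

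The function $g$ has no zeros on the imaginary axis either. Otherwise the values of $1/g$ in $\mathbb H$ near such a zero would cover an infinite sector of opening $\pi/2$. By univalence, $1/g$ would map $\operatorname{Re}s>1$ into the complementary sector of opening $3\pi/2$. This gives $1/g(s)=O(s^{3/2})$ as $s\to+\infty$, contrary to (3.1).

Thus $G_N\to G=g^{-1/2}$ uniformly on compact subsets of $\overline{\mathbb H}$, and $G\to\infty$ at infinity.

### 3.2 The energy of the limit

Let $E_N$ be the component of $\{|w|\le N^{1/4}\}\setminus\Phi(\mathbb D)$ containing $0$. It contains the disk $|w|\le|G_N(0)|$. For any fixed $y_0$ and large $N$ it therefore contains the arcs $\pm G_N(iy)$, $|y|\le y_0$. In particular, its capacity $\ell$ tends to infinity.

Any fixed $w\notin\pm G(\overline{\mathbb H})$ also belongs to $E_N$ for large $N$. Indeed, $w\notin\Phi(\overline{\mathbb D})$ by (3.2). Moving from $w$ towards the origin, we stay outside $\Phi(\mathbb D)$ until we reach either $0$ or a point $\pm G_N(iy)$, and in the latter case $y$ is bounded by (3.2).

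Multiply $G_N$ by unimodular constants so that (2.5) holds for $E_N$. Since $\ell\le N^{1/4}$, inequality (2.6) gives $\ell^2(1-b^2)\le\lambda+o(1)$. Hence $b\to1$, and the integral (2.7) is at most $\lambda+o(1)$. By (2.10), the functions $U_{E_N}$ converge weakly in $H^1_{\rm loc}$ to an odd function $U_\infty$. It vanishes almost everywhere outside $\Omega\cup-\Omega$, where $\Omega=G(\mathbb H)$, and
$$
\frac1\pi\iint|\nabla(\operatorname{Re}w-U_\infty)|^2\le\lambda.\tag{3.3}
$$

The harmonic functions $U_{E_N}\circ G_N$ vanish on longer and longer segments of the imaginary axis. Their Dirichlet integrals on each half-disk are bounded. By reflection, $U_\infty\circ G=\operatorname{Re}P$, where $P$ is entire and is imaginary on that axis. Now (3.3) reads
$$
\frac2\pi\iint_{\mathbb H}|G'-P'|^2+\frac1\pi\operatorname{Area}\bigl(\mathbb C\setminus(\Omega\cup-\Omega)\bigr)\le\lambda.\tag{3.4}
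$$

We claim that $P$ is linear. From (3.4) we get $|G'-P'|\le C/\operatorname{Re}s$. By (2.3) and reflection, $|P'|$ is then bounded by a constant times a power of $(1+|s|)^2/|\operatorname{Re}s|$. On the circle $|s-iy|=1$ one has $|(s-iy)^2+1|=2|\operatorname{Re}s|$. Multiplying $P'$ by a power of $(s-iy)^2+1$ and using the maximum principle, we obtain a polynomial bound near the axis as well. So $P$ is a polynomial.

In sectors strictly inside $\mathbb H$ we have $G=P+O(\log|s|)$. Since $G^2$ is univalent, $\deg P\le1$. Thus $P'=\beta$ is a real constant, and $|\beta|\ge1$ by (3.1). By (3.4), the map $G/\beta$ is admissible and
$$
\mathcal E(G/\beta)\le\lambda/\beta^2\le\lambda.
$$
Together with (2.1), this gives
$$
\liminf N^2\bigl(k-A_k(N)\bigr)\ge B_k\Lambda,\qquad \liminf N^2\bigl(4-1/\rho(N)\bigr)\ge\Lambda.\tag{3.5}
$$

**Remark.** If the original polynomials are real, their points of maximum modulus come in conjugate pairs. By (3.2) the two points are within $O(1/N)$ of each other, so the reflection symmetry survives in the limit. After an imaginary translation of $s$, the admissible map has the form $e^{i\alpha}G_0$ with $G_0$ real on the real axis. Finite energy forces $e^{i\alpha}=\pm1$. We call such an admissible map *real*.

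## 4 From entire functions to polynomials

Let $G=g^{-1/2}$ be admissible. We will prove that
$$
\limsup N^2\bigl(k-A_k(N)\bigr)\le B_k\mathcal E(G),\qquad \limsup N^2\bigl(4-1/\rho(N)\bigr)\le\mathcal E(G).\tag{4.1}
$$
We first straighten $\Omega$ outside a large disk. We then move the boundary slightly inwards and remove the high frequencies. The use of an inner domain to keep a polynomial approximation univalent is familiar from [13]. A uniform shift of the boundary would cost order $1/N$, so here the shift has to be localized.

### 4.1 Behaviour at infinity

Since $G'-1$ is square integrable, $G'\to1$ as $s\to\infty$ in $\operatorname{Re}s\ge1$. Hence $s^3g'(s)\to-2$ there. The Phragmén–Lindelöf principle, applied to $e^ss^3g'(s)$ in $\operatorname{Re}s\le1$, gives
$$
|g'(s)|\le C(1+|s|)^{-3}\max(1,e^{-\operatorname{Re}s}),\qquad s\in\mathbb C.\tag{4.2}
$$
By Montel's theorem the limit extends to the closed half-plane:
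$$
s^3g'(s)\to-2,\qquad G(s)/s\to1,\qquad G'(s)\to1\qquad(s\to\infty\text{ in }\overline{\mathbb H}).\tag{4.3}
$$
A zero of $g$ on the imaginary axis would make the energy infinite, so $G$ is holomorphic on $\overline{\mathbb H}$.

For large $R$ it follows that $D_R=\{s\in\mathbb H:|G(s)|<R\}$ is cut off from $\mathbb H$ by one arc, with endpoints $iv_\pm$, where $v_\pm\sim\pm R$. Its image is an open arc $I_R=\Omega\cap\{|w|=R\}$. This arc has angle at most $\pi$, because it is disjoint from $-I_R$. By (4.3), for $v_-<v<v_+$ the domain $D_R$ contains the half-disk centered at $iv$ of radius $\delta(v)/2$, where $\delta(v)=\min|v-v_\pm|$.

### 4.2 Straightening the domain

Let $U,V$ be as in (2.8). Since the energy is finite, there is a sequence $R\to\infty$ along which
$$
\int_0^{2\pi}|\partial_\vartheta V(Re^{i\vartheta})|^2d\vartheta\to0.
$$
All limits in this subsection are taken along this sequence, and the constants do not depend on $R$.

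The function $V$ is odd, so it tends to zero uniformly on these circles. As $U=0$ at the endpoints of $I_R$, they are $\pm iR+o(1)$. The midpoint $Re^{ia}$ of $I_R$ therefore satisfies $Ra\to0$. Define
$$
\tilde\Omega=e^{-ia}\bigl(G(D_R)\cup I_R\bigr)\cup\{w\in\mathbb H:|w|>R\}.
$$
This domain is simply connected and disjoint from $-\tilde\Omega$. Let $\tilde G:\mathbb H\to\tilde\Omega$ be conformal, with $\tilde G(s)/s\to1$ at infinity. Then $\tilde g=\tilde G^{-2}$ is bounded and univalent, and by reflection it is holomorphic at infinity.

The map $\psi=\tilde G^{-1}(e^{-ia}G)$ is defined on $D_R$ and extends by reflection across $(iv_-,iv_+)$. We fix the remaining translation in $\tilde G$ by $\psi(0)=0$.

Let $\tilde V$ be the function (2.8) for $\tilde G$. We compare it with the function $V_*$ given by
$$
V_*(w)=\operatorname{Re}w-U(e^{ia}w)\quad(|w|\le R),\qquad V_*(re^{i\vartheta})=(2-r/R)_+V_*(Re^{i\vartheta})\quad(r\ge R).
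$$
By the choice of $R$, the Dirichlet integral of $V_*$ tends to that of $V$, and its part over $|w|>R/2$ tends to zero.

The difference $\phi=\tilde V-V_*$ is odd and continuous. It vanishes at infinity and outside $\tilde\Omega\cup-\tilde\Omega$. Let $\chi$ be a radial cut-off equal to $1$ for $|w|\le R/2$ and to $0$ for $|w|\ge R$. By harmonicity, $\nabla\tilde V$ is orthogonal to $\nabla\phi$, and $\nabla V_*$ is orthogonal to $\nabla(\chi\phi)$. Using (2.10), we find
$$
\|\nabla\phi\|_2^2=-\bigl\langle\nabla V_*,\nabla((1-\chi)\phi)\bigr\rangle\le C\|\nabla V_*\|_{L^2(|w|>R/2)}\|\nabla\phi\|_2.
$$
Thus $\|\nabla\phi\|_2\to0$, which implies
$$
\mathcal E(\tilde G)\to\mathcal E(G),\qquad \iint_{D_R}|\psi'-1|^2\to0,\qquad \iint_{\mathbb H\cap\{|w|>R\}}|(\tilde G^{-1})'-1|^2\to0.\tag{4.4}
$$

In particular, $\tilde G\to G$ locally uniformly. The norms $\|\tilde G'-1\|_2$ also converge to $\|G'-1\|_2$, so $\tilde G'-G'\to0$ in $L^2(\mathbb H)$. Consequently
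$$
\tilde G'-G'\to0,\qquad \tilde g'/g'\to1\qquad\text{uniformly in }\operatorname{Re}s\ge\sigma,\text{ for each }\sigma>0.\tag{4.5}
$$

We also need the analytic continuation of $\tilde g$. Put $iy_\pm=\psi(i(v_\pm\mp1))$ and $d(y)=\min|y-y_\pm|$. *If $d(y)$ exceeds a fixed constant, then $\tilde g$ is holomorphic in the disk $|s-iy|<d(y)/10$, and there*
$$
|\tilde g'(s)|\le C(1+|s|)^{-3}e^{(1+o(1))|\operatorname{Re}s|}.\tag{4.6}
$$

Indeed, (4.4) and reflection give $\psi'=1+o(1)$ on the disks $|s-iv|\le\delta(v)/4$ with $v_-+1\le v\le v_+-1$. Hence $y_\pm\sim\pm R$. For $y_-<y<y_+$ the claim follows from (4.2) and the identity $\tilde g=e^{2ia}g\circ\psi^{-1}$.

Similarly, the reflected map $\tilde G^{-1}$ has derivative $1+o(1)$ in $|w|\ge R+1/2$. This proves the claim beyond the points $\tilde G^{-1}(\pm i(R+1))$, provided these points are at a bounded distance from $iy_\pm$. To verify this, consider
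$$
\psi\bigl(\tfrac14+i(v_\pm\mp1)\bigr)\quad\text{and}\quad\tilde G^{-1}\bigl(\tfrac14\pm i(R+1)\bigr).
$$
Both have real part $1/4+o(1)$, and both are mapped by $\tilde G$ to $\pm iR+O(1)$. By (4.3) and (4.5) their distance is bounded, as required.

### 4.3 Removing the high frequencies

Fix $0<\theta<1$. Let $\alpha(t)$ be a smooth real even function equal to $1$ for $|t|\le1+2\theta$ and to $0$ for $|t|\ge1+3\theta$. Let $T$ be the convolution operator on the imaginary axis with $Te^{-ts}=\alpha(t)e^{-ts}$. Its kernel is a Schwartz function, and it reproduces polynomials in $s$. We measure the error by
$$
\operatorname{err}(h,y)=|(Th-h)(iy)|+|(Th'-h')(iy)|.
$$

*Suppose that $h$ extends holomorphically to $|s-iy|<r$, where $r\ge1$, and that $|h'(s)|\le B(1+|s-iy|)^3e^{(1+\theta)|\operatorname{Re}s|}$ in this disk and on the axis. Then, for every $n$,*
$$
\operatorname{err}(h,y)\le C_{n,\theta}Br^{-n}.\tag{4.7}
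$$

We may take $y=0$ and $r$ large. Let $u$ stand for $h'$ or $h-h(0)$, and put $J=\lfloor\varepsilon r\rfloor$ with a small $\varepsilon=\varepsilon(\theta)$. Cauchy's estimate on circles of radius $j/(1+\theta)$ gives $|u^{(j)}|\le CBr^5(1+\theta)^j$ on $[-ir/2,ir/2]$ for $j\le J$.

Take an Ehrenpreis cut-off $\chi$ supported in this segment, equal to $1$ on its middle half, with $|\chi^{(j)}|\le(CJ/r)^j$ for $j\le J$ [14, §1.4]. Then
$$
|(\chi u)^{(J)}|\le CBr^5(1+\theta+C\varepsilon)^J.
$$
If $C\varepsilon<\theta$, the Fourier transform of $\chi u$ has $L^1$ norm $O(Be^{-cr})$ on $|t|\ge1+2\theta$. The remainder $(1-\chi)u$ contributes $O(Br^{-n})$ by the decay of the kernel. This proves (4.7).

Let $\varepsilon_0$ be a small absolute constant, fixed in Section 4.4. Put $m(s)=1/(s+W)$. Applying (4.7) with $r=|iy+W|/2$, we can choose $W\ge2$ so large that
$$
\operatorname{err}(m,y)\le\frac{\varepsilon_0}4\,\frac W{W^2+y^2}=\frac{\varepsilon_0}4\operatorname{Re}m(iy),\qquad y\in\mathbb R.\tag{4.8}
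$$
Fix $0<\eta<1/2$ and set
$$
\omega(s)=s+\eta\,m(s-iy_+)+\eta\,m(s-iy_-),\qquad h=\tilde g\circ\omega.
$$
We claim that, for all large $R$ in our sequence,
$$
\operatorname{err}(h,y)\le\frac{\varepsilon_0}2\operatorname{Re}\omega(iy)\,|\tilde g'(\omega(iy))|,\qquad y\in\mathbb R.\tag{4.9}
$$

By (4.6), the bound
$$
|h'(s)|\le C(1+|s|)^{-3}e^{(1+\theta)|\operatorname{Re}s|}\tag{4.10}
$$
holds in the disks $|s-iy|<d(y)/20$ when $d(y)$ is large. On the rest of the axis $\operatorname{Re}\omega$ is bounded below, so (4.10) holds there by (4.5). For large $d=d(y)$, estimate (4.7) now gives
$$
\operatorname{err}(h,y)\le C(1+|y|)^{-3}d^{-11}.
$$
On the other hand, $\operatorname{Re}\omega\ge\eta W/(W^2+d^2)$ on the axis. Integrating (2.3) from the line $\operatorname{Re}s=1$ and using (4.5), we get
$$
|\tilde g'(\omega)|\ge c(\operatorname{Re}\omega)^4(1+|y|)^{-3}.
$$
Hence (4.9) holds for $d\ge d_0$, with $d_0$ independent of $R$.

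For $d\le d_0$ we let $R\to\infty$. By (4.3) and (4.5),
$$
h'(iy_\pm+ix)/g'(iy_\pm)\to1+\eta m'(ix)
$$
locally uniformly in $x$. By (4.10) these functions are bounded by $C(1+|x|)^3$. Since $T$ reproduces linear functions, at $y=y_\pm+x$ we obtain
$$
\frac{\operatorname{err}(h,y)}{|\tilde g'(\omega(iy))|}\to\eta\operatorname{err}(m,x),\qquad \operatorname{Re}\omega(iy)\to\eta\operatorname{Re}m(ix),
$$
uniformly for $|x|\le d_0$. So (4.9) follows from (4.8).

### 4.4 Return to the unit disk

Now fix $R$ for which (4.9) holds. Translate $s$, and $y_\pm$ with it, so that $\tilde G=s+\kappa/s+O(s^{-2})$. Here $\kappa$ is real, and $2\kappa=\mathcal E(\tilde G)$ by (2.9). Put
$$
M=\frac N{1+3\theta},\qquad z=e^{-s/M},\qquad t_M(s)=2M\tanh\frac s{2M}=2M\frac{1-z}{1+z},
$$
$$
F_M=\tilde g\circ t_M,\qquad \omega_M(s)=s+\sum_\pm\frac\eta{t_M(s+W-iy_\pm)},\qquad h_M=F_M\circ\omega_M.
$$
As a function of $z\in\mathbb D$, $F_M$ is univalent and omits $0$. The function $h_M$ is holomorphic for $z\in\overline{\mathbb D}$. The operator $T$ multiplies its $j$-th Taylor coefficient by $\alpha(j/M)$. Hence $q=Th_M$ is a polynomial in $z$ of degree at most $N$, and its first $M$ coefficients are those of $h_M$.

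For large $N$ we have
$$
\operatorname{err}(h_M,y)\le\varepsilon_0\operatorname{Re}\omega_M(iy)\,|F_M'(\omega_M(iy))|,\qquad|y|\le\pi M.\tag{4.11}
$$
Indeed, $\tilde g$ is holomorphic at infinity. So for large $|y|\le\pi M$ the function $h_M$ is holomorphic and bounded in $|s-iy|<|y|/4$, uniformly in $M$. On bounded intervals, $h_M\to h$ together with the derivative. Thus $h_M'$ is uniformly bounded on the axis, and by (4.7) the left hand side of (4.11) decays faster than any power of $|y|$.

The right hand side is bounded below by a fixed power of $|y|$. To see this, note that $\operatorname{Re}\omega_M\ge c/y^2$, and integrate (2.3) along the broken line through $1$, $|y|$, $|y|+i\operatorname{Im}\omega_M$ and $\omega_M$. This proves (4.11) outside a fixed interval. On that interval it follows from (4.9) by letting $M\to\infty$.

Inequality (4.11) implies that $q$ is univalent. By Koebe's covering and distortion theorems, on the axis we can write $q=F_M(\hat\omega)$, where
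$$
|\hat\omega-\omega_M|\le C\varepsilon_0\operatorname{Re}\omega_M,\qquad F_M'(\hat\omega)/F_M'(\omega_M)=1+O(\varepsilon_0).
$$
Differentiating, we get $\hat\omega'=\omega_M'+O(\varepsilon_0)$, with absolute constants. Since $|\omega_M'-1|\le2\eta/W^2\le1/4$, we can fix $\varepsilon_0$ so that $\operatorname{Re}\hat\omega>0$ and $|\hat\omega'-1|<1$. Then $\operatorname{Im}\hat\omega(iy)$ is strictly increasing and gains $2\pi M$ over a period. So $q$ maps the unit circle injectively into the image of $F_M$. It is therefore univalent in $\mathbb D$ and omits $0$.

It remains to expand $p=(q-q(0))/q'(0)\in\mathcal U_N$, where $q$ is now regarded as a function of $z$. For $|z|\le1/2$ we have
$$
4M^2F_M=1+4K-\frac\kappa{2M^2}(1+4K)^2+O(M^{-3}).
$$
In the variable $z$, the map $\omega_M$ is $z+O(\eta/M^2)$, with an absolute constant. It fixes the origin and has derivative $e^{-\eta/M^2}$ there. Therefore
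$$
a_k(p)=k-\frac{B_k\mathcal E(\tilde G)+O_k(\eta)}{M^2}+O(M^{-3}),
$$
$$
\frac1{\rho(N)}\ge\Bigl|\frac{q'(0)}{q(0)}\Bigr|=4-\frac{\mathcal E(\tilde G)+4\eta}{M^2}+O(M^{-3}).
$$
Letting first $N\to\infty$, then $R\to\infty$, and finally $\eta,\theta\to0$, we obtain (4.1).

Admissible maps exist, as the next section shows. So (3.5) and (4.1) together prove (1.5). Section 3, applied to extremal polynomials, then shows that the infimum (1.4) is attained.

**Remark.** If $G$ is real, every step of the construction commutes with complex conjugation, and $p$ has real coefficients.

## 5 Complex coefficients versus real ones

The curve $\gamma_1$ touches itself at the points $\gamma_1(j)=\gamma_1(-j)$, $j=2,3,\dots$. A real deformation that lowers the energy makes the two sides cross. A complex deformation can avoid this by tilting the two sides near the first contact and sliding them along each other.

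With the functions (2.11), put
$$
\Gamma=\gamma_1+\tau(\gamma_1-\gamma_2)+i\mu\gamma_0,\qquad \tau=\tfrac12b_0^2\mu^3-ib_0\mu^2,\qquad b_0=\frac{X_0'(2)}{X_1'(2)}=-\frac5{16}.\tag{5.1}
$$
Here we used $X_0'(2)=-25/144$ and $X_1'(2)=5/9$. We claim that *$\Gamma$ is univalent and has no zeros in the upper half-plane for all small $\mu\ge0$.*

It suffices to show that
$$
\Gamma_\varepsilon(x)=\Gamma(x)+\frac{i\varepsilon x}{1+x^2},\qquad x\in\mathbb R\cup\{\infty\},
$$
is a Jordan curve for small $\varepsilon>0$. Indeed, the argument principle then shows that $\Gamma$ takes each value off its boundary curve at most once. Being an open map, it is univalent. It has no zeros because it tends to $0$ at infinity.

The second property in Section 2.4 is stable under $C^1$-small perturbations. So it excludes self-intersections in which one parameter lies in $[-3/2,3/2]$. By (2.12), both functions $\operatorname{Re}\Gamma_\varepsilon(\pm x)$ increase strictly to $0$ on $[3/2,\infty)$. The only remaining possibility is
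$$
\Gamma_\varepsilon(x)=\Gamma_\varepsilon(-x'),\qquad 3/2\le x,x'<\infty.\tag{5.2}
$$

Write $\Gamma_\varepsilon(\pm x)=\Sigma(x)\pm i\Delta(x)$, where
$$
\Sigma=X_1+\tau(X_1-X_2)+i\mu X_0,\qquad \Delta=Y_1+\tau(Y_1-Y_2)+i\mu Y_0+\frac{\varepsilon x}{1+x^2}.
$$
Let $\nu$ be the slope of the chord of the curve $\Sigma$ between $x$ and $x'$, or of its tangent if $x=x'$. By (2.12), $\nu=O(\mu)$ uniformly. Equation (5.2) says that $\Delta(x)+\Delta(x')=i(\Sigma(x)-\Sigma(x'))$. Hence $L(x)+L(x')=0$, where
$$
L=\operatorname{Re}\Delta+\nu\operatorname{Im}\Delta=Y_1+(\operatorname{Re}\tau+\nu\operatorname{Im}\tau)(Y_1-Y_2)+\nu\mu Y_0+\frac{\varepsilon x}{1+x^2}.
$$
We show that $L(x)>0$. The same argument applies to $x'$, which gives a contradiction. The case $\mu=0$ is immediate, since $Y_1\ge0$.

If $|x-2|\ge\mu$, formulas (2.11) give $Y_2\le C\mu^{-2}Y_1$ and $|Y_0|\le C\mu^{-1}Y_1$. Since $\operatorname{Re}\tau+\nu\operatorname{Im}\tau=O(\mu^3)$, we get
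$$
L(x)>(1-C\mu)Y_1(x)\ge0.
$$

If $|x-2|<\mu$, the real part of (5.2) gives $X_1(x')=X_1(x)+O(\mu)$. So $x'=2+O(\mu)$ and $\nu=b_0\mu+O(\mu^2)$. It follows that
$$
\operatorname{Re}\tau+\nu\operatorname{Im}\tau=-\tfrac12b_0^2\mu^3+O(\mu^4).
$$
In this range $Y_1\ge c(x-2)^2$, $|Y_0|\le C|x-2|$ and $Y_2=\pi/4+O(\mu)$. Therefore
$$
L(x)\ge\frac c2(x-2)^2-C\mu^2|x-2|+\frac\pi8b_0^2\mu^3-C\mu^4\ge\frac\pi8b_0^2\mu^3-C'\mu^4>0.
$$
The claim is proved.

In the upper half-plane, $\Gamma=-x^{-2}-(1-3\tau)x^{-4}+O(x^{-5})$. For $g(s)=\Gamma(x)/4\pi^2$ with $s=-2\pi ix$, this gives
$$
G(s)=s+\frac{2\pi^2(1-3\tau)}s+O(s^{-2}).
$$
By (2.9), the map $G$ is admissible and
$$
\mathcal E(G)=4\pi^2\bigl(1-\tfrac32b_0^2\mu^3\bigr).\tag{5.3}
$$
Taking a small $\mu>0$, we conclude that $\Lambda<4\pi^2$.

Now consider real coefficients. By the remarks in Sections 3 and 4, formulas (1.5) hold for real polynomials, with $\Lambda$ replaced by the minimum over real admissible maps. This minimum is at most $4\pi^2$ by (5.3) with $\mu=0$, and at least $4\pi^2$ by (1.1).

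**Remark.** The lower bound in (1.6) is elementary. Let $p\in\mathcal U_N$ attain its maximum modulus $Q$ at $z_0$, $|z_0|=1$. Pick's inequalities for bounded univalent functions [15] state that
$$
|a_2|\le2(1-1/Q),\qquad K(|p(z)|/Q)\le K(|z|)/Q.
$$
Letting $z\to z_0$ radially in the second one gives $z_0p'(z_0)/p(z_0)\ge\sqrt Q$. Each nonzero root of $p$ lies outside $\mathbb D$ and contributes at most $1/2$ to the real part of this logarithmic derivative. So $\sqrt Q\le(N+1)/2$. Hence $2-|a_2|\ge8/(N+1)^2$ and $\Lambda\ge8$.

## 6 Conclusion

For univalent polynomials of large degree, the covering problem and the problem for each fixed coefficient reduce to the same extremal problem (1.4). The restriction on the degree acts, to leading order, only at distance of order $1/N$ from the point of maximum modulus. This is why one constant controls all the corrections. The limiting problem is invariant under complex conjugation, but none of its minimizers is real.

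The value of $\Lambda$ and the shape of the minimizing domains remain unknown, as does an exact formula for $\rho(N)$ in general degree. The deformation (5.1) uses only the first of infinitely many contacts, and we do not expect it to be optimal.
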